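\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\trans}{\mathsf T}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title[Stein spaces with Bergman--Einstein metrics]{A Short Proof of the Classification of Stein Spaces with Bergman--Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganguly and Sahi proved that, for \(N\ge2\), the quotient of \(\B^N\) by a nontrivial finite fixed-point-free unitary group never has a K\"ahler--Einstein Bergman metric. This settles the algebraic version of the Cheng--Huang--Xiao conjecture. We give a short proof that treats all groups at once. A rescaling shows that the Einstein equation passes from the group to the stabilizer of any line. For a nontrivial stabilizer, the equation fails at a critical point of a rational function of one variable.
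\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smoothly bounded strongly pseudoconvex domain in \(\C^N\) has two canonical K\"ahler metrics: the Bergman metric and the complete K\"ahler--Einstein metric of Cheng--Yau \cite{CY}. Cheng \cite{Cheng} conjectured that the first is Einstein only when the domain is biholomorphic to the unit ball \(\B^N\). This was confirmed by Fu--Wong \cite{FW} and Nemirovski--Shafikov \cite{NS} for \(N=2\), and by Huang--Xiao \cite{HX21} in general.

Kobayashi's construction \cite{Kob}, which uses square-integrable holomorphic \(N\)-forms, also gives a Bergman metric on the regular part of a normal Stein space with compact, smooth, strongly pseudoconvex boundary. Huang--Xiao \cite{HX20} conjectured that the Einstein condition characterizes the ball among these spaces as well. The purpose of this paper is to give a simpler proof of the following theorem of Ganguly and Sahi.

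\begin{theorem}[\cite{GSahi}]\label{thm:stein}
Let \(N\ge2\), and let \(\Omega\) be an \(N\)-dimensional normal Stein space with isolated singularities. Suppose that its boundary is compact, smooth, strongly pseudoconvex, and CR equivalent to an algebraic CR manifold in some complex Euclidean space. The regular part of \(\Omega\) has a K\"ahler--Einstein Bergman metric if and only if \(\Omega\) is biholomorphic to \(\B^N\).
\end{theorem}

The ``if'' direction is classical. For the converse we start, as in \cite{GSahi}, from a result of Huang--Li \cite[Corollary~4.2]{HL} (Corollary~4.1 in the arXiv version), which builds on \cite{Huang}: \emph{if \(\Omega\) is as above and its Bergman metric is K\"ahler--Einstein, then \(\Omega\) is biholomorphic to \(\B^N/\Gamma\), where \(\Gamma\) is a finite group of automorphisms whose nonidentity elements have \(0\) as their only fixed point.} Such a group lies in \(\U(N)\) and is \emph{fixed-point-free}, meaning that \(I\) is its only element with eigenvalue \(1\). Theorem~\ref{thm:stein} is therefore a consequence of the next statement.

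\begin{theorem}[\cite{GSahi}]\label{thm:quotient}
If \(N\ge2\) and \(\Gamma\ne\{I\}\) is a finite fixed-point-free subgroup of \(\U(N)\), then the Bergman metric of \(\B^N/\Gamma\) is not K\"ahler--Einstein.
\end{theorem}

Ebenfelt--Xiao--Xu \cite{EXX} proved Theorem~\ref{thm:quotient} for abelian groups by comparing Taylor coefficients, which leads to a family of combinatorial inequalities. Ganguly--Sinha \cite{GSinha} proved it for \(N=2\) using the classification of the groups. The general proof in \cite{GSahi} has two cases. When \(\Gamma\) has a non-scalar element, it expands a bordered Monge--Amp\`ere determinant along one polar hypersurface of the kernel, constructs a point where exactly two such hypersurfaces meet, and computes a pole there. Scalar groups require a separate argument.

The proof below needs no case distinction, expansion of a determinant, or combinatorial inequality. It uses none of the earlier cases of Theorem~\ref{thm:quotient}.

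\subsection*{Outline of the proof}
In Section~\ref{sec:prelim} we recall why the Einstein condition gives the identity
\[
\det\bigl(\partial_{z_i}\partial_{w_j}\log\phi_\Gamma\bigr)=(N+1)^N\phi_\Gamma,
\]
where \(\phi_\Gamma(z,w)\) is the complexified Bergman kernel, a sum with one term for each element of \(\Gamma\). This identity survives conjugation of \(\Gamma\) by any invertible matrix, unitary or not.

In Section~\ref{sec:line} we conjugate by \(\diag(1,t,\dots,t)\) and let \(t\to\infty\). The terms of the elements that move the first coordinate axis tend to zero, and the other terms do not change. Hence the stabilizer of the axis satisfies the same identity. This stabilizer is nontrivial if we take the axis to be an eigenline of a nonidentity element.

In Section~\ref{sec:cyclic} we observe that, for the stabilizer, the first column of the matrix above has only one nonzero entry along the axis. That entry is the derivative of a rational function of one variable. A degree count shows that it vanishes at a point where the kernel does not, which contradicts the identity.

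\begin{remarks}
\leavevmode
\begin{enumerate}
\item Several ingredients come from earlier work. Treating the Einstein equation as a rational identity in independent variables \(z,w\) is the starting point of \cite{GSahi}. Restriction to a coordinate axis for a cyclic group is taken from \cite[Section~4.2]{EXX}. The appendix of \cite{GSahi} handles scalar groups by finding a zero of a one-variable kernel and studying the logarithmic derivative at that zero.
\item The new steps are the passage to the stabilizer (Proposition~\ref{prop:line}) and the use of a \emph{critical point} of the logarithmic derivative (Proposition~\ref{prop:cyclic}), which makes it unnecessary to compute the other \(N-1\) columns. The tools behind them are standard: a limit along a one-parameter subgroup, and a degree count of Riemann--Hurwitz type.
\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{sec:prelim}

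Throughout, \(N\ge2\), vectors are columns, and \(e_1=(1,0,\dots,0)^\trans\). For a nonzero rational function \(u(z,w)\) on \(\C^N\times\C^N\), let
\[
H(u):=\bigl(\partial_{z_i}\partial_{w_j}\log u\bigr)_{i,j=1}^N
=\Bigl(\frac{u\,u_{z_iw_j}-u_{z_i}u_{w_j}}{u^2}\Bigr)_{i,j=1}^N .
\]
For a finite subgroup \(\Gamma\subset\GL_N(\C)\), let
\begin{equation}\label{eq:phi}
\phi_\Gamma(z,w):=\sum_{\gamma\in\Gamma}\frac{\det\gamma}{(1-w^\trans\gamma z)^{N+1}}.
\end{equation}
Suppose that \(\Gamma\) is unitary and fixed-point-free. Then \(\bar z^\trans\gamma z\ne1\) whenever \(|z|\le1\) and \(\gamma\ne I\). Hence
\begin{equation}\label{eq:boundary}
\phi_\Gamma(z,\bar z)=\rho^{-(N+1)}\bigl(1+\rho^{N+1}\psi\bigr),
\qquad \rho:=1-|z|^2,
\end{equation}
with \(\psi\) smooth on the closed ball. In particular, \(\phi_\Gamma\not\equiv0\).

The next proposition is the complexified form of the equation in \cite[Section~4.1]{EXX}, which goes back to \cite{FW,HL}. We include a proof so that the argument for Theorem~\ref{thm:quotient} is self-contained.

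\begin{proposition}[\cite{EXX}]\label{prop:MA}
Let \(\Gamma\) be a finite fixed-point-free subgroup of \(\U(N)\). If the Bergman metric of \(\B^N/\Gamma\) is K\"ahler--Einstein, then \(u=\phi_\Gamma\) satisfies
\begin{equation}\label{eq:MA}
\det H(u)=(N+1)^N u
\end{equation}
as an identity of rational functions.
\end{proposition}

\begin{proof}
The quotient map is an unbranched covering on \(\B^N\setminus\{0\}\). Pullback and Hartogs extension identify the square-integrable holomorphic \(N\)-forms on the regular part of the quotient with the \(\Gamma\)-invariant ones on \(\B^N\), multiplying inner products by \(|\Gamma|\). The orthogonal projection onto the invariant forms acts on coefficients by \(h\mapsto|\Gamma|^{-1}\sum_\gamma(\det\gamma)\,h\circ\gamma\). Applying it to the Bergman kernel of the ball shows that the kernel of the quotient pulls back to a positive constant times \(K(z):=\phi_\Gamma(z,\bar z)\). The metric thus pulls back to \(g:=H(\phi_\Gamma)(z,\bar z)\).

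The Einstein condition says that \(v:=\log\det g-c\log K\) is pluriharmonic on \(\B^N\setminus\{0\}\) for some real constant \(c\). This set is simply connected, so \(v\) is the real part of a holomorphic function, which extends to \(\B^N\) by Hartogs' theorem. Since \(v(e^{i\theta}z)=v(z)\), the mean value property gives \(v\equiv v(0)\). Thus \(\det g=CK^c\) for a constant \(C>0\).

By \eqref{eq:boundary}, \(g=g_0+O(1)\) near the unit sphere, where \(g_0\) is the Bergman metric of the ball. It satisfies
\[
g_0\ge(N+1)\rho^{-1}I,\qquad \det g_0=(N+1)^N\rho^{-(N+1)}.
\]
As \(|z|\to1\), we therefore have \(g_0^{-1}g\to I\) and \((\det g)/K\to(N+1)^N\), while \(K\to\infty\). This forces \(c=1\) and \(C=(N+1)^N\). So \eqref{eq:MA} holds on an open subset of the maximal totally real subspace \(\{w=\bar z\}\), and hence identically.
\end{proof}

\section{Reduction to the stabilizer of a line}\label{sec:line}

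For \(A\in\GL_N(\C)\), put \(u^A(z,w):=u(A^{-1}z,A^\trans w)\). The chain rule gives
\[
H(u^A)(z,w)=(A^\trans)^{-1}\,H(u)(A^{-1}z,A^\trans w)\,A^\trans ,
\]
so \(u^A\) solves \eqref{eq:MA} whenever \(u\) does. Moreover, \((\phi_\Gamma)^A=\phi_{A\Gamma A^{-1}}\) by \eqref{eq:phi}.

\begin{proposition}\label{prop:line}
Let \(\Gamma\) be a finite fixed-point-free subgroup of \(\U(N)\), and let
\[
\Lambda:=\{\gamma\in\Gamma:\gamma e_1\in\C e_1\}.
\]
If \(\phi_\Gamma\) solves \eqref{eq:MA}, then so does \(\phi_\Lambda\).
\end{proposition}

\begin{proof}
For \(t\ge1\), let \(A_t:=\diag(1,t,\dots,t)\). As just noted,
\[
u_t(z,w):=\sum_{\gamma\in\Gamma}\frac{\det\gamma}{(1-w^\trans A_t\gamma A_t^{-1}z)^{N+1}}
\]
solves \eqref{eq:MA}. An element of \(\Lambda\) is unitary, so it preserves both \(\C e_1\) and \(e_1^\perp\) and commutes with \(A_t\). The terms with \(\gamma\in\Lambda\) therefore add up to \(\phi_\Lambda\) for every \(t\). For \(\gamma\notin\Lambda\) we have, uniformly on bounded sets as \(t\to\infty\),
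\[
w^\trans A_t\gamma A_t^{-1}z=t\,\ell_\gamma(z,w)+O(1),
\qquad
\ell_\gamma(z,w):=z_1\sum_{i=2}^N\gamma_{i1}w_i ,
\]
and \(\ell_\gamma\not\equiv0\) because \(\gamma e_1\notin\C e_1\).

Choose a small open ball \(V\subset\C^N\times\C^N\) such that, near its closure, \(\phi_\Lambda\) is holomorphic and neither \(\phi_\Lambda\) nor any of these finitely many \(\ell_\gamma\) vanishes. For large \(t\), the terms with \(\gamma\notin\Lambda\) are holomorphic on \(V\) and uniformly \(O(t^{-N-1})\). Hence \(u_t\to\phi_\Lambda\) uniformly on \(V\). By Weierstrass' theorem the derivatives converge locally uniformly, so \(H(u_t)\to H(\phi_\Lambda)\) on \(V\). Thus \(\phi_\Lambda\) satisfies \eqref{eq:MA} on \(V\), and hence identically.
\end{proof}

\section{Degeneracy in the cyclic case}\label{sec:cyclic}

We need one elementary fact about rational functions.

\begin{lemma}\label{lem:critical}
Let \(f(x)\) be a rational function with \(f(0)\ne0,\infty\), and let \(S\subset\C\) be the set of its zeros and poles. If \(|S|\ge2\), then the derivative of \(Y:=xf'/f\) vanishes at some point of \(\C\setminus S\).
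\end{lemma}

\begin{proof}
Write \(f=C\prod_{a\in S}(x-a)^{n_a}\) with nonzero integers \(n_a\), and put \(q:=\prod_{a\in S}(x-a)\). Then
\[
Y-\sum_{a\in S}n_a=\sum_{a\in S}\frac{a\,n_a}{x-a}=\frac pq,
\]
where \(p\) is a polynomial with \(\deg p<\deg q\). Since \(a\,n_a\ne0\), it has no zero in \(S\). Now \(Y'=(p'q-pq')/q^2\). Because \(\deg p\ne\deg q\), the numerator has degree exactly \(\deg p+\deg q-1\ge1\), so it has a root. That root is not in \(S\), where the numerator equals \(-pq'\ne0\).
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let \(\Lambda\ne\{I\}\) be a finite fixed-point-free subgroup of \(\U(N)\) that preserves \(\C e_1\). There is a point at which \(\phi_\Lambda\) is holomorphic and nonzero and the first column of \(H(\phi_\Lambda)\) vanishes. In particular, \(\phi_\Lambda\) does not solve \eqref{eq:MA}.
\end{proposition}

\begin{proof}
Let \(m:=|\Lambda|\ge2\). The character \(\gamma\mapsto\gamma_{11}\) is injective because \(\Lambda\) is fixed-point-free, so it identifies \(\Lambda\) with the group of \(m\)th roots of unity. Every character of \(\Lambda\) is a power of this one. Hence \(\det\gamma=\gamma_{11}^{-d}\) on \(\Lambda\) for some integer \(0\le d<m\).

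The first row of each \(\gamma\in\Lambda\) is \((\gamma_{11},0,\dots,0)\). Writing \(s=z_1w_1\) and expanding near \(s=0\), we get
\begin{equation}\label{eq:axis}
\phi_\Lambda(z,w_1e_1)
=\sum_{\lambda^m=1}\frac{\lambda^{-d}}{(1-\lambda s)^{N+1}}
=m\,s^d f(s^m),
\end{equation}
where
\[
f(x):=\sum_{j\ge0}\binom{N+d+mj}{N}x^j .
\]
The coefficient of \(x^j\) is a polynomial of degree \(N\) in \(j\). So \(f\) is rational, with a pole of order \(N+1\) at \(x=1\) and no other pole, and \eqref{eq:axis} is an identity of rational functions.

We claim that \(f\) has a zero in \(\C\). Otherwise \(f=C(1-x)^{-(N+1)}\) for a constant \(C\ne0\), and comparing coefficients gives the polynomial identity
\[
\prod_{i=1}^N(mj+d+i)=C\prod_{i=1}^N(j+i)
\]
in the variable \(j\). Consecutive roots are \(1/m\) apart on the left and \(1\) apart on the right. As \(N\ge2\) and \(m\ge2\), this is impossible.

Thus \(f\) has both a zero and a pole, and \(f(0)>0\). Put \(Y:=xf'/f\). By Lemma~\ref{lem:critical}, there is a point \(b\in\C\) with
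\[
Y'(b)=0,\qquad f(b)\ne0,\qquad b\ne1 .
\]
Also \(b\ne0\), since \(Y'(0)=f'(0)/f(0)>0\). Choose \(\sigma\) with \(\sigma^m=b\). At the point \((\sigma e_1,e_1)\), no denominator of \(\phi_\Lambda\) vanishes, because \(\sigma^m\ne1\). So \(\phi_\Lambda\) is holomorphic there, with value \(m\sigma^df(b)\ne0\).

Finally, differentiating \eqref{eq:axis} at \(w_1=1\) gives
\[
(\partial_{w_1}\log\phi_\Lambda)(z,e_1)=d+mY(z_1^m).
\]
The first column of \(H(\phi_\Lambda)(z,e_1)\) is the \(z\)-gradient of this function, namely \(m^2z_1^{m-1}Y'(z_1^m)\,e_1\). It vanishes at \(z=\sigma e_1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Pick \(\eta\in\Gamma\setminus\{I\}\). After a unitary change of coordinates, \(e_1\) is an eigenvector of \(\eta\), so the stabilizer \(\Lambda\) of \(\C e_1\) in \(\Gamma\) is nontrivial. If the Bergman metric of \(\B^N/\Gamma\) were K\"ahler--Einstein, then \(\phi_\Lambda\) would solve \eqref{eq:MA} by Propositions~\ref{prop:MA} and~\ref{prop:line}. This contradicts Proposition~\ref{prop:cyclic}.
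\end{proof}

By the reduction in Section~\ref{sec:intro}, this also proves Theorem~\ref{thm:stein}.

The proof of Proposition~\ref{prop:cyclic} shows why dimension one is different. For \(N=1\) one has \(d=m-1\) and \(f(x)=m(1-x)^{-2}\), which has no zero, so Lemma~\ref{lem:critical} does not apply. This agrees with the result of \cite{HL} that every finite quotient of the disk has a K\"ahler--Einstein Bergman metric.

\end{document}
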